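\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\moduli}{\mathcal{M}_{(r,a,\delta)}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Unirationality for 2-elementary $K3$ surfaces]
{A short proof of the unirationality of the moduli spaces of
2-elementary $K3$ surfaces}
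\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem that all seventy-five moduli spaces of
$K3$ surfaces with a non-symplectic involution are unirational.
Sixty-one of them are treated by a single argument, which uses an arbitrary
ruling of the quotient surface. Three others are birational to spaces among
these sixty-one, and the last eleven are dominated by simple families of plane
sextics.
\end{abstract}

\maketitle


\section{Introduction}

A \emph{2-elementary $K3$ surface} is a complex $K3$ surface $X$ together with
an involution $\iota$ that acts by $-1$ on $H^0(K_X)$. The invariant lattice
$L_+=H^2(X,\Z)^{\iota}$ has discriminant group $(\Z/2\Z)^a$ for some $a$.
The rank $r$ of $L_+$, the number $a$, and the parity $\delta$ of the
discriminant form make up the \emph{main invariant} $(r,a,\delta)$.
Nikulin \cite{Ni2} showed that seventy-five main invariants occur, each giving
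one deformation type. For each of them Yoshikawa \cite{Yo1}, \cite{Yo2}
constructed a moduli space $\moduli$, an open subset of an orthogonal modular
variety of dimension $20-r$.

The purpose of this paper is to give a new proof of the following result.

\begin{theorem}[Ma \cite{Ma1}]\label{main}
All the moduli spaces $\moduli$ are unirational.
\end{theorem}

The original proof passes to Galois covers of $\moduli$. It describes
twenty-two of these covers by means of geometric invariant theory and the
Torelli theorem, reaches forty-eight more through isogenies, and deals with five
spaces separately. For the moduli of Enriques surfaces it relies on Kond\=o's
rationality theorem \cite{Ko}. Later, a longer case-by-case study by Ma
\cite{Ma2}, \cite{Ma3}, together with \cite{Ko} and the work of Dolgachev and
Kond\=o \cite{D-K}, showed that at least seventy-three of the spaces are
rational. Normal forms for several families with finite automorphism group are
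given in \cite{C-M-P} and \cite{C-M-R}.

We work directly on the quotient $Y=X/\langle\iota\rangle$. With two exceptions,
$Y$ is rational and the branch curve is a disjoint union
$C+E\in|-2K_Y|$, where $C$ has genus $g=11-(r+a)/2$ and $E$ consists of
$k=(r-a)/2$ rational curves. The proof runs as follows.
\begin{enumerate}
\item Suppose that $g\geq1$, and let $F$ be a fiber of \emph{any} ruling of
$Y$. Since $(C+E)\cdot F=4$ and $C$ is irrational, we have $E\cdot F\leq2$.
This inequality alone places $(Y,E)$ in one of countably many families over
rational varieties.
\item If $g\geq2$, then $H^1(\sheaf_Y(C))=0$, so the equation of $C$ varies in
a vector bundle over such a family. If $g=1$ and $k\geq1$, the same is true
after we contract one $(-1)$-curve.
\item Hence $\moduli$ is covered by the images of countably many rational
varieties. One of them must dominate it. This settles sixty-one main invariants
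at once.
\item Three more reduce to these by passing to the dual lattice. The last
eleven are dominated by families of plane sextics whose components have genus
at most one.
\end{enumerate}
In steps (1)--(3) we start from a given surface and never identify the dominant
family. For this reason there are no main invariants to compute, no dimensions
to count, and no genericity conditions to check. Nowhere do we use quotients of
parameter spaces, lattice markings, or covers of $\moduli$. On the other hand,
we prove Theorem \ref{main} only, and do not recover the descriptions of the
covers and of configuration spaces in \cite{Ma1}.

Several ingredients come from earlier work. The pairs $(Y,C+E)$ and their right
resolutions were studied by Alexeev and Nikulin \cite{A-N}. The introduction of
\cite{Ma1} suggests that one could approach Theorem \ref{main} through
Nakayama's classification \cite{Na} of log del Pezzo surfaces of index two, or
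through singular curves on $\proj^2$ and $\F_n$. Steps (1)--(3) follow this
direction but need no classification of such surfaces or curves. Our families
of surfaces are a variant of Kleiman's iterated blow-ups \cite{Kl}, \cite{Ro}.
Rulings that meet a boundary at most twice are a familiar tool for log del Pezzo
surfaces; see for example \cite{P-P}. Step (4) is largely assembled from known
ideas. The dual lattice trick is Kond\=o's \cite{Ko}, and six lines were studied
by Matsumoto, Sasaki and Yoshida \cite{M-S-Y}. The use of elliptic and rational
sextics, and the parity computation for $r=18$, appear in
\cite[\S\S5.3, 6.1, 9.6]{Ma1}. The countability argument in Lemma
\ref{dominance} is also used in \cite[\S4]{Ma3}. We include proofs of what we
need from these sources.

Section \ref{sec:prelim} contains preliminaries, including the families used in
step (1). Section \ref{sec:K3} recalls the theorems of Nikulin and Yoshikawa and
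sets up period maps. Steps (2) and (3) are carried out in Section
\ref{sec:main}, and step (4) in Section \ref{sec:rest}.

We work over $\C$. Varieties are irreducible, and surfaces are smooth and
projective. We often use the fact that a variety is not a countable union of
proper closed subsets.


\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and modular varieties}

An even lattice $L$ is \emph{2-elementary of length $a$} if
$L^{\vee}/L\simeq(\Z/2\Z)^a$. Its \emph{parity} $\delta$ is $0$ if
$(x,x)\in\Z$ for all $x\in L^{\vee}$, and is $1$ otherwise. An indefinite even
2-elementary lattice is determined by its signature, length and parity
\cite[Theorem 3.6.2]{Ni1}.

If $L$ has signature $(2,n)$, let $\Omega_L^+$ be one of the two components of
\[
\{\,\C\omega\in\proj(L\otimes\C)\mid(\omega,\omega)=0,\
(\omega,\bar\omega)>0\,\}.
\]
We write $\mathcal{F}(L)$ for the quotient of $\Omega_L^+$ by its stabilizer in
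$\mathrm{O}(L)$. This is a quasi-projective variety of dimension $n$.

\begin{lemma}[cf.\ \cite{Ko}]\label{dual}
Let $L$ be even 2-elementary of signature $(2,n)$, length $a$ and parity $0$.
Let $M$ be $L^{\vee}$ with its form multiplied by $2$. Then $M$ is even
2-elementary of length $n+2-a$ and parity $0$, and
$\mathcal{F}(M)\simeq\mathcal{F}(L)$.
\end{lemma}

\begin{proof}
The lattice $M$ is even because $L$ has parity $0$. We have
$M^{\vee}=\frac12L$, so $M^{\vee}/M=\frac12L/L^{\vee}$ is 2-elementary of length
$n+2-a$. For $x\in L$ the vector $x/2\in M^{\vee}$ has norm $(x,x)/2\in\Z$, so
$M$ has parity $0$. Finally, $L$ and $M$ have the same orthogonal group and the
same domain.
\end{proof}

\subsection{Families of blow-ups}\label{ssec:split}

Let $\cY\to S$ be a smooth projective family of rational surfaces over a smooth
rational variety. Let $\cD\subset\cY$ be a reduced divisor, possibly empty,
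whose components are smooth over $S$ with fibers $\proj^1$. The \emph{strata}
are the connected components of $\cY\setminus\cD$, of
$\cD\setminus\Sing\cD$, and of $\Sing\cD$.

\begin{definition}
We call $(\cY,\cD)\to S$ a \emph{split family} if
\begin{enumerate}
\item[(a)] analytically near each point of $\cY$, the pair $(\cY,\cD)$ is the
product of a fixed pair with the base; and
\item[(b)] each stratum is birational over $S$ to $S\times\proj^e$ for some
$e\in\{0,1,2\}$.
\end{enumerate}
\end{definition}

There are finitely many strata. Each is smooth over $S$ by (a), and is a rational
variety by (b). Given a stratum $T$, let $\cY'\to T$ be the blow-up of
$\cY\times_ST$ along the diagonal section $\Delta$. Let $\cD'$ be the union of
the exceptional divisor $\cG$ and the inverse image of $\cD$. We call
$(\cY',\cD')\to T$ a \emph{successor} of the given family. Its fiber over a
point $p\in T$ lying on $Y_s$ is the blow-up of $Y_s$ at $p$.

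\begin{lemma}\label{successor}
A successor of a split family is a split family.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are preserved by the smooth base change $T\to S$.
The local product structures can be chosen so that $\Delta$ is a constant
section. If $T\subset\Sing\cD$, this is automatic. Otherwise take fiber
coordinates $(x,y)$ in which $\cD$ is empty or is given by $y=0$, and translate
them. Hence (a) holds after the blow-up. The components of $\cD'$ are still
smooth over $T$ with fibers $\proj^1$.

The strata outside $\cG$ are open subsets of the old ones. The divisor $\cG$ is
the projectivization of the normal bundle of $\Delta$, so it is birational to
$T\times\proj^1$ over $T$. Any other component of $\cD'$ that meets $\cG$ does
so along a section over $T$. This proves (b).
\end{proof}

\subsection{Ruled surfaces}

A \emph{ruling} of a surface is a morphism to $\proj^1$ with general fiber
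$F\simeq\proj^1$. Every rational surface other than $\proj^2$ has a birational
morphism to some Hirzebruch surface $\F_n$, and hence has a ruling.

\begin{proposition}\label{countable}
There is a countable set $\mathfrak{A}$ of split families with the following
property. Let $Y$ be a rational surface, and let $E\subset Y$ be a disjoint
union, possibly empty, of smooth rational curves of negative self-intersection.
Assume that $Y=\proj^2$ or that $Y$ has a ruling with $E\cdot F\leq2$. Then
$(Y,E)$ is isomorphic to a fiber of $(\cY,\cE)\to S$, where $(\cY,\cD)\to S$
belongs to $\mathfrak{A}$ and $\cE$ is a sum of components of $\cD$.
\end{proposition}

\begin{proof}
For $Y=\proj^2$ we have $E=\emptyset$, and we put this pair into $\mathfrak{A}$
as a family over a point. Otherwise let $H$ be the union of the components of
$E$ that are not contained in fibers, and put $d=H\cdot F\leq2$.

\emph{Step 1: contraction to $\F_n$.}
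Let $\sum m_iA_i$ be a reducible fiber. Each $A_i$ is a smooth rational curve
with $A_i^2<0$. So $-K_Y\cdot A_i\leq1$, with equality exactly when $A_i$ is a
$(-1)$-curve. Since $-K_Y\cdot F=2$, the multiplicities of the $(-1)$-curves add
up to at least $2$. One of these curves, say $A$, therefore satisfies
$A\cdot H\leq d/2\leq1$. Contracting $A$ maps $H$ isomorphically onto its image,
and does not change $H^2$ if $d=1$. Repeating this, we obtain a birational
morphism $\phi\colon Y\to Z=\F_n$ over $\proj^1$ under which $H$ stays smooth.
We denote its image by $H$ again, and the ruling of $Z$ by $\pi$.

\emph{Step 2: there are countably many triples $(Z,\pi,H)$.}
If $d=0$ then $H$ is empty, and if $d=1$ then $H$ is the negative section. Let
$d=2$. As $H$ is smooth with rational components, the double cover
$H\to\proj^1$ is either trivial or, in suitable coordinates, $z\mapsto z^2$.
Let $N$ be a line bundle on $Z$ of degree $1$ on the fibers. Then $N(-H)$ has
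degree $-1$ on the fibers, so $\pi_*N\simeq\pi_*(N|_H)$. Thus
$Z=\proj(\pi_*N)$ and the embedding of $H$ in $Z$ are determined by the double
cover and the line bundle $N|_H$. Since $\Pic H$ is countable, there are only
countably many triples up to isomorphism.

\emph{Step 3: the families.}
Fix one triple from each isomorphism class, with a coordinate on $\proj^1$ such
that $H$ is a disjoint union of at most two sections or $\pi|_H$ is
$z\mapsto z^2$. Write $F_t=\pi^{-1}(t)$. For $m\geq0$ let
$S_m\subset(\C^{\times})^m$ be the open set where $z_1^2,\dots,z_m^2$ are
distinct. The curves
\begin{equation}\label{initial}
D=H+F_0+F_{\infty}+F_{z_1^2}+\dots+F_{z_m^2}
\end{equation}
form a divisor $\cD\subset Z\times S_m$, and this is a split family. Indeed, it
is constant near $F_0$ and $F_{\infty}$ and has relative normal crossings
elsewhere, which gives (a). The components of $\cD$ are Zariski locally trivial
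$\proj^1$-bundles, and each point of $H\cap F_{z_i^2}$ is a regular function of
$z_i$, which gives (b).

Let $\mathfrak{A}$ consist of these families, all their iterated successors, and
$(\proj^2,\emptyset)$. This is a countable set of split families by Lemma
\ref{successor}.

Choose $D$ as in \eqref{initial} so that it contains $\phi(E)$, and factor
$\phi$ into blow-ups of points. Each center lies in some stratum, and we pass to
the corresponding successor. At the end $Y$ is a fiber of a member $(\cY,\cD)$
of $\mathfrak{A}$, and the corresponding fiber of $\cD$ contains
$\phi^{-1}(D)\supset E$. The components of $\cD$ have irreducible fibers, so $E$
is the fiber of a sum of components of $\cD$.
\end{proof}

\subsection{Severi varieties}

Let $V_{d,g}\subset|\sheaf_{\proj^2}(d)|$ be the locus of irreducible nodal
curves of geometric genus $g$. For $0\leq g\leq\binom{d-1}{2}$ it is nonempty of
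dimension $3d+g-1$, by a classical theorem of Severi (see \cite{Ha}).

\begin{lemma}\label{severi}
The loci $V_{d,0}$ and $V_{6,1}$ are irreducible and unirational.
\end{lemma}

\begin{proof}
A member of $V_{d,0}$ is the image of $\proj^1$ under three binary forms of
degree $d$. On a curve of genus one, every line bundle of degree $6$ is the
square of one of degree $3$. The latter embeds the curve as a plane cubic, and
the sections of its square are restrictions of quadratic forms. So a member of
$V_{6,1}$ is the image of a smooth plane cubic under three quadratic forms.

In both cases, the data for which the three forms have no common zero on the
curve make up a rational variety. Taking the image cycle defines a morphism from
this variety to $|\sheaf_{\proj^2}(d)|$. The open subset where the cycle is
reduced and nodal maps onto $V_{d,g}$.
\end{proof}


\section{2-elementary $K3$ surfaces}\label{sec:K3}

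\subsection{Classification and the moduli spaces}

For a main invariant $(r,a,\delta)$ we put
\[
g=11-\frac{r+a}{2},\qquad k=\frac{r-a}{2}.
\]
These are non-negative integers, and $r=11-g+k$. We use the following part of
Nikulin's classification.

\begin{theorem}[Nikulin \cite{Ni2}; see also \cite{A-N}]\label{nikulin}
Let $(X,\iota)$ have main invariant $(r,a,\delta)$.
\begin{enumerate}
\item The fixed locus $X^{\iota}$ is empty for $(10,10,0)$, and consists of two
elliptic curves for $(10,8,0)$. In every other case it is the disjoint union of
a smooth curve of genus $g$ and $k$ smooth rational curves.
\item Among the seventy-five main invariants, those with $g=0$ are $(18,4,0)$
and $(r,22-r,1)$ for $11\leq r\leq20$. Those with $(g,k)=(1,0)$ are $(10,10,0)$
and $(10,10,1)$. The triplets $(10,2,0)$, $(10,4,0)$ and $(18,0,0)$ are main
invariants.
\end{enumerate}
\end{theorem}

The orthogonal complement $L_-$ of $L_+$ in $H^2(X,\Z)$ is even 2-elementary of
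signature $(2,20-r)$, length $a$ and parity $\delta$. By definition, $\moduli$
is the Zariski open subset of $\mathcal{F}(L_-)$ obtained by removing the
hyperplanes orthogonal to $(-2)$-vectors.

\begin{theorem}[Yoshikawa \cite{Yo1}, \cite{Yo2}]\label{yoshikawa}
Taking periods gives a bijection from the set of isomorphism classes of
2-elementary $K3$ surfaces of type $(r,a,\delta)$ to $\moduli$. The period map
of an algebraic family of such surfaces is a morphism.
\end{theorem}

The algebraicity of the period map is a consequence of Borel's theorem
\cite{Bo}.

\subsection{Right resolutions and period maps}

If $X^{\iota}\neq\emptyset$, then $Y=X/\langle\iota\rangle$ is a rational
surface, and the branch curve $B\simeq X^{\iota}$ is a smooth member of
$|-2K_Y|$. Conversely, the double cover of a rational surface branched along a
nonempty smooth curve in $|-2K_Y|$ is a 2-elementary $K3$ surface. These
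constructions are inverse to each other \cite{A-N}. By adjunction, a component
$B_i$ of $B$ of genus $g_i$ satisfies
\begin{equation}\label{adjunction}
-K_Y\cdot B_i=2g_i-2,\qquad B_i^2=4g_i-4.
\end{equation}

More generally, let $Y$ be rational and let $B\in|-2K_Y|$ be a nonempty reduced
curve with only nodes and ordinary triple points. Let $\sigma\colon Y'\to Y$ be
the blow-up of $\Sing B$, with exceptional divisor $G$, and replace $B$ by
$\sigma^*B-2G\in|-2K_{Y'}|$. This removes the nodes and replaces each triple
point by a new rational component carrying three nodes. Doing it a second time
gives a smooth curve, namely the disjoint union of the normalization of $B$ and
one rational curve for each triple point. The resulting pair is the \emph{right
resolution} of $(Y,B)$ in the sense of \cite{A-N}. We say that its double cover
is \emph{associated with} $(Y,B)$.

\begin{lemma}\label{period}
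Let $\cY\to U$ be a smooth projective family of rational surfaces over a smooth
variety, and let $\cB$ be the zero divisor of a section of
$\omega_{\cY/U}^{-2}$. Assume that each fiber $(Y_u,B_u)$ is as above, and that
the locus of nodes and the locus of triple points are finite \'etale over $U$.
Then the associated 2-elementary $K3$ surfaces have a constant main invariant
and define a morphism $U\to\moduli$.
\end{lemma}

\begin{proof}
The centers of both blow-ups are finite \'etale over $U$, so the right
resolution can be performed on the whole family. The new branch divisor is
smooth over $U$, and it is again the zero divisor of a section of $\omega^{-2}$.
The square root of this section defines an algebraic family of 2-elementary $K3$
surfaces. The main invariant is topological, hence constant on $U$, and Theorem
\ref{yoshikawa} applies.
\end{proof}

\begin{lemma}\label{dominance}
Let $W\subset|\sheaf_{\proj^2}(6)|$ be a variety whose general member is reduced
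with only nodes and ordinary triple points. Then the associated 2-elementary
$K3$ surfaces define a rational map $W\dashrightarrow\moduli$ for some
$(r,a,\delta)$. It is dominant if $\dim W=28-r$.
\end{lemma}

\begin{proof}
Lemma \ref{period} applies over a dense open subset of $W$. A sextic with right
resolution $(Y,B)$ is the image of $B$ under a birational morphism
$Y\to\proj^2$. Up to $\mathrm{PGL}_3$, this morphism is determined by the
pullback of $\sheaf_{\proj^2}(1)$, which lies in the countable group $\Pic Y$.
So each fiber of the period map is contained in countably many
$\mathrm{PGL}_3$-orbits, and has dimension at most $8$. If $\dim W=28-r$, the
image therefore has dimension $20-r$.
\end{proof}


\section{The case $g\geq2$ and the case $g=1$, $k\geq1$}\label{sec:main}

Throughout this section we assume that
\begin{equation}\label{assumption}
(r,a,\delta)\neq(10,8,0),\quad\text{and either $g\geq2$, or $g=1$ and
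$k\geq1$.}
\end{equation}
By Theorem \ref{nikulin}, this holds for sixty-one main invariants.

\subsection{The branch curve}

\begin{lemma}\label{model}
Every $(X,\iota)$ in $\moduli$ is associated with a pair $(Y,C+E)$ such that
\begin{enumerate}
\item[(i)] $C$ is a smooth irreducible irrational curve with $K_Y\cdot C<0$;
\item[(ii)] $E$ is a disjoint union, possibly empty, of smooth rational curves
of negative self-intersection;
\item[(iii)] $C$ is transverse to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X/\langle\iota\rangle$. Write the branch curve as $B=C+E$, where $C$ is
the component of genus $g$. If $g\geq2$, this pair has the required properties
by \eqref{adjunction}.

Let $g=1$ and $k\geq1$, so that $K_Y\cdot C=0$. It is enough to find a
$(-1)$-curve $A$ with $A\cdot C=A\cdot E=1$. Indeed, after contracting $A$, the
images of $C$ and $E$ are smooth and meet transversely at one point. The degree
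of the canonical class on $C$ becomes $-1$, the components of $E$ have
self-intersection $-4$ or $-3$, and the right resolution is $(Y,B)$.

Since $K_Y^2=B^2/4=-k$, the surface $Y$ is neither $\proj^2$ nor a Hirzebruch
surface. Hence there is a sequence of blow-ups of points
\[
Y=Y_N\to\dots\to Y_1\to Y_0=\F_n,\qquad N\geq1.
\]
The surface $Y_1$ can also be contracted to $\F_{n+1}$ or $\F_{n-1}$, so we may
assume that $n$ is odd. Let $A_i$ be the exceptional curve of
$\sigma_i\colon Y_i\to Y_{i-1}$, let $\phi_i\colon Y\to Y_i$ be the composite
map, and put $B_i=\phi_{i*}B$. This is a reduced member of $|-2K_{Y_i}|$, and
$B_i=\sigma_i^*B_{i-1}-2A_i$. As $B_i$ is effective, the center of $\sigma_i$ is
a singular point of $B_{i-1}$. It follows that $B_i=\phi_i(C)\cup\phi_i(E)$ as
sets, and that $\phi_i$ is an isomorphism over $Y_i\setminus\Sing B_i$.

The curve $B_0$ is connected. To see this, let $\Sigma\subset\F_n$ be the
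negative section. Every other irreducible curve is linearly equivalent to a
non-negative combination of $F$ and $\Sigma+nF$, so it meets the irrational
curve $\phi_0(C)$. If $B_0$ were disconnected, $\Sigma$ would thus be one of its
connected components. Then $-n=\Sigma\cdot B_0=4-2n$, which is impossible for
odd $n$.

So $\phi_0(C)$ meets $\phi_0(E)$, while $C$ does not meet $E$. Choose $i$ such
that $\phi_i(C)$ and $\phi_i(E)$ are disjoint but their images in $Y_{i-1}$ are
not. Then $A_i$ meets both sets. Being connected, it is not contained in their
union $B_i$. Since $A_i\cdot B_i=2$, it meets $B_i$ transversely at two smooth
points, one in each set. In particular $A_i$ avoids $\Sing B_i$, and its inverse
image in $Y$ is the required curve $A$.
\end{proof}

\subsection{The unirationality}

\begin{theorem}\label{generic}
Under the assumption \eqref{assumption}, $\moduli$ is unirational.
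\end{theorem}

\begin{proof}
Let $(\cY,\cD)\to S$ be a member of the set $\mathfrak{A}$ of Proposition
\ref{countable}, and let $\cE$ be a sum of components of $\cD$. Put
$\cL=\omega_{\cY/S}^{-2}(-\cE)$. Let $S^{\circ}\subset S$ be the open set where
$E_s$ is smooth and $H^1(Y_s,\cL_s)=0$. By cohomology and base change
\cite[III.12.11]{Har}, the spaces $H^0(Y_s,\cL_s)$ are the fibers of a vector
bundle over $S^{\circ}$. Let $U$ be the open subset of its total space formed by
the sections whose zero locus is a smooth curve $C$ transverse to $E_s$.

If $U$ is nonempty, it is a smooth rational variety. The curves $C+E_s$ are the
fibers of the zero divisor of a section of $\omega^{-2}$ on $\cY\times_SU$. Their
only singularities are the nodes $C\cap E_s$, which are finite \'etale over $U$
by transversality. Lemma \ref{period} thus gives a morphism from $U$ to one of
the moduli spaces. There are countably many such $U$.

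We claim that every point of $\moduli$ lies in the image of one of them.
Represent the point by a pair $(Y,C+E)$ as in Lemma \ref{model}. If
$Y\neq\proj^2$, choose any ruling of $Y$. The curve $C$ is irrational, so it is
neither a component of a fiber nor a section. Hence $C\cdot F\geq2$, and
\[
E\cdot F=-2K_Y\cdot F-C\cdot F\leq2.
\]
By Proposition \ref{countable}, we have $(Y,E)\simeq(Y_s,E_s)$ for some
$(\cY,\cE)\to S$ as above and some $s\in S$. Then $\cL_s\simeq\sheaf_Y(C)$.
Since $K_Y\cdot C<0$, we have $C^2>\deg K_C$, so $H^1(\sheaf_C(C))=0$. As
$H^1(\sheaf_Y)=0$, the exact sequence
\[
0\to\sheaf_Y\to\sheaf_Y(C)\to\sheaf_C(C)\to0
\]
gives $H^1(Y_s,\cL_s)=0$. Thus $s\in S^{\circ}$, and an equation of $C$ is a
point of $U$ that maps to the given point. This proves the claim.

The variety $\moduli$ is not a countable union of proper closed subsets.
Therefore one of the morphisms $U\to\moduli$ is dominant.
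\end{proof}


\section{The remaining cases}\label{sec:rest}

By Theorem \ref{nikulin}, the main invariants that fail \eqref{assumption} are
\[
(10,8,0),\quad(10,10,0),\quad(18,4,0),
\]
and the eleven triplets
\begin{equation}\label{eleven}
(10,10,1),\qquad(r,22-r,1)\quad(11\leq r\leq20).
\end{equation}

\subsection{The case $\delta=0$}

\begin{proposition}\label{even}
The spaces $\mathcal{M}_{(10,8,0)}$, $\mathcal{M}_{(10,10,0)}$ and
$\mathcal{M}_{(18,4,0)}$ are unirational.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dual} to $L_-$, which replaces $a$ by $22-r-a$. An indefinite
even 2-elementary lattice is determined by its invariants, so the three spaces
are birational to $\mathcal{M}_{(10,4,0)}$, $\mathcal{M}_{(10,2,0)}$ and
$\mathcal{M}_{(18,0,0)}$ respectively. These have $g=4,5,2$, so Theorem
\ref{generic} applies.
\end{proof}

\subsection{The case $\delta=1$}

\begin{proposition}\label{odd}
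The spaces $\moduli$ with $(r,a,\delta)$ in \eqref{eleven} are unirational.
\end{proposition}

\begin{proof}
By Lemma \ref{dominance}, it suffices to find for each $10\leq r\leq20$ a
unirational variety $W_r$ of sextics, of dimension $28-r$, whose general member
has only nodes and ordinary triple points and gives the required main invariant.
We read off $g$ and $k$, and hence $r$ and $a$, from the branch curve of the
right resolution.

For $r=10$ take $W_{10}=V_{6,1}$. It is unirational by Lemma \ref{severi} and
has dimension $18$. The branch curve is a single elliptic curve, so the main
invariant is $(10,10,1)$.

For $r=11+k$ with $0\leq k\leq4$, let $W_r$ be the closure of the locus of sums
of a member of $V_{6-k,0}$ and $k$ lines. It is unirational by Lemma
\ref{severi}, and has dimension $3(6-k)-1+2k=28-r$. Its general member is nodal,
and the branch curve consists of $k+1$ rational curves. So the main invariant
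has $g=0$ and rank $r$.

For $r=16+j$ with $0\leq j\leq4$, take $j$ distinct points $p_1,\dots,p_j$ and
six lines $\ell_{\alpha\beta}$, indexed by the pairs
$\{\alpha,\beta\}\subset\{1,2,3,4\}$. We require that $p_{\alpha}$ lie on the
three lines whose index contains $\alpha$, for each $\alpha\leq j$. Each line
has to pass through at most two of the points. These configurations therefore
form a rational variety of dimension $2j+12-3j=28-r$. Let $W_r$ be the closure
of the locus of the sextics $\sum\ell_{\alpha\beta}$.

One such configuration consists of the six lines joining four general points
$p_1,\dots,p_4$. In it, three lines are concurrent only if they share an index
$\alpha$. If $\alpha>j$, any one of those three lines can be moved off
$p_{\alpha}$ while the others stay fixed. Hence the general sextic in $W_r$ has
ordinary triple points at $p_1,\dots,p_j$, and its other singularities are
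nodes. It determines the configuration up to finitely many choices, so
$\dim W_r=28-r$. The branch curve consists of $6+j$ rational curves, so the main
invariant again has $g=0$ and rank $r$.

By Theorem \ref{nikulin}, it remains only to check that $\delta=1$ when $r=18$,
that is, when $j=2$. Let $(Y,B)$ be the right resolution and $f\colon X\to Y$
the double cover. The lines $\ell_{13},\ell_{23},\ell_{34}$ form a triangle whose
vertices are nodes of the sextic. Let $A\subset Y$ be the sum of the three
$(-1)$-curves over these nodes, and put $v=\frac12f^*A\in L_+\otimes\Q$. Since
$(v,v)=-3/2$, it is enough to show that $v\in L_+^{\vee}$.

A class in $L_+$ is orthogonal to $H^{2,0}(X)$, so it is the class of a divisor
$D$. We have $\iota^*D-D=\operatorname{div}(u)$ for a rational function $u$,
which we can scale so that $u\cdot\iota^*u=1$. By Hilbert's Theorem 90,
$u=w/\iota^*w$ for some $w$, and then $D+\operatorname{div}(w)$ is
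$\iota$-invariant. Hence $L_+$ is generated by $f^*\Pic Y$ and the fixed curves
$\frac12f^*B_i$, where $B_i$ runs over the components of $B$. Now
$(v,f^*\Gamma)=A\cdot\Gamma\in\Z$ for every $\Gamma\in\Pic Y$. Moreover
$(v,\frac12f^*B_i)=\frac12A\cdot B_i$ equals $1$ for the three sides of the
triangle and $0$ for the other components. Thus $v\in L_+^{\vee}$.
\end{proof}

Theorem \ref{generic} and Propositions \ref{even} and \ref{odd} together prove
Theorem \ref{main}.


\end{document}
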